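\documentclass[a4paper]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite,xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\VG}{\operatorname{VG}}
\newcommand{\etal}{\emph{et al.}\xspace}

\title{A Short Proof for Routing in Polygonal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polygonal domain with $n$ vertices and $h$ holes, and let
$\eps>0$. Banyassady \etal showed that packets can be routed in the
visibility graph of $P$ with stretch factor $1+\eps$, using labels of
$O(\log n)$ bits and routing tables of $O((1/\eps+h)\log n)$ bits.
Their preprocessing takes $O(n^2\log n)$ time, and $O(n^2)$ time in a
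simple polygon.

We give a simpler proof of this theorem. Each vertex lists its next
hops for all targets in boundary order and stores the run-length
encoding of the list. One application of Euler's formula bounds the
number of runs, and one scan of the list builds the table.
\end{abstract}

\section{Introduction}

A routing scheme lets the nodes of a graph deliver a packet without
knowing the whole graph. The packet carries the \emph{label} of its
target, and the node that holds it chooses a neighbor by looking up
this label in its own \emph{routing table}. If every table has an entry
for every target, packets can follow shortest paths. The aim is to get
by with far smaller tables, at the price of slightly longer paths.

In general graphs, paths within a constant factor of the optimum
require tables of polynomial size~\cite{PelegUp89}. Special graphs
allow more. In \emph{interval routing}, which goes back to Santoro and
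Khatib~\cite{SantoroKh85}, the nodes are numbered so that the targets
with a common next hop form few intervals. Frederickson and
Janardan~\cite{FredericksonJa88} showed that few intervals suffice in
outerplanar graphs and, more generally, in plane graphs whose vertices
lie on few faces. In practical path planning, the same idea appears as
run-length encoding of next-hop tables~\cite{StrasserBoHa15}, and it
has been applied to visibility graphs~\cite{ShenChHaSt20}.

For the visibility graph of a polygonal domain with $n$ vertices and
$h$ holes, Banyassady \etal~\cite{Banyassady20} obtained stretch factor
$1+\eps$ with tables of $O((1/\eps+h)\log n)$ bits. Later papers treat
the hop distance in histograms~\cite{Chiu19}, or give other trade-offs,
with larger stretch, for convex obstacles~\cite{InkuluKu24,GaurIn26}.
We know of no second proof of the original theorem.

The scheme of~\cite{Banyassady20} divides the directions at each vertex
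into $t$ narrow cones, as in the graphs of Yao~\cite{Yao82} and
Clarkson~\cite{Clarkson87}. A packet moves to the nearest neighbor in
the cone in which its shortest path begins. Most of the work lies in
storing this rule. Three separate arguments about regions bounded by
shortest paths show that a subtree of a shortest path tree meets each
hole in an interval, that adjacent subtrees together do so as well, and
that at most one hole is ``stretched'' over each
cone~\cite[Lemmas~4.2 and~5.2]{Banyassady20}. The intervals are then
computed by bucketing and prune and
search~\cite[Lemma~5.5]{Banyassady20}.

We keep the forwarding rule and its stretch analysis, and we remove all
the steps just listed. Instead of describing the targets that belong to
a cone, we count the boundary edges at which the next hop changes.
Adding these $m$ edges to a shortest path tree gives a plane graph with
$m+1$ faces, and a double count yields $2(m+1-h)\le m+t$. It follows
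that a table has at most $t+3h$ entries, which a single scan finds.
This bound is of the same kind as those of Frederickson and Janardan,
with cones in place of edges. The device of counting changes around
faces is familiar from Cauchy's rigidity theorem~\cite{AignerZi18}.
We also choose the cones greedily, so that very small $\eps$ needs no
separate treatment. The proof is self-contained except for textbook
facts and the two shortest path algorithms on which the running time
in~\cite{Banyassady20} also rests.

\section{Preliminaries}

A \emph{polygonal domain} $P$ is a closed connected region of the plane
bounded by $h\ge 1$ pairwise disjoint simple closed polygonal chains,
with $n$ vertices in total. The $h$ components of
$\mathbb{R}^2\setminus P$ are the \emph{holes}. As
in~\cite{Banyassady20}, the exterior of a bounded domain counts as a
hole, and we assume that no three vertices are collinear. We do not
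need their further assumption that shortest paths are unique.

Two distinct vertices $p$ and $q$ are \emph{neighbors} if the segment
$\overline{pq}$ lies in $P$. These segments, weighted by their lengths
$|pq|$, are the edges of the \emph{visibility graph} $\VG(P)$. We write
$d(p,q)$ for the distance in this graph. Two basic facts will be used.
\begin{enumerate}
\item[(F1)] An edge of $\VG(P)$ and a different edge of $P$ can meet
  only in a common endpoint. Otherwise, by general position, they would
  cross properly, and the former would enter a hole.
\item[(F2)] A Euclidean shortest path in $P$ between two vertices is
  polygonal and turns only at vertices of
  $P$~\cite[Chapter~15]{deBerg08}. In particular, no curve in $P$ from
  $p$ to $q$ is shorter than $d(p,q)$.
\end{enumerate}

A \emph{routing scheme} assigns to each vertex $p$ two bit strings, a
label $\ell(p)$ that identifies $p$ and a table $\rho(p)$. For
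$q\ne p$, its \emph{routing function} determines a neighbor of $p$ from
$\rho(p)$ and $\ell(q)$ alone. Repeating this step must take a packet
from any vertex $p$ to any target $q$. The scheme has \emph{stretch
factor} at most $\sigma$ if the resulting path always has length at
most $\sigma\, d(p,q)$. Running times refer to the real RAM, with
comparisons of lengths and angles at unit cost. Our goal is the
following theorem, in which all hidden constants are absolute.

\begin{theorem}[Banyassady \etal~\cite{Banyassady20}]
\label{thm:main}
Given $\eps>0$ and a polygonal domain $P$ with $n$ vertices and $h$
holes, one can compute a routing scheme for $\VG(P)$ that has stretch
factor at most $1+\eps$ and uses $O(\log n)$ bits per label and
$O((1/\eps+h)\log n)$ bits per table. The computation takes
$O(n^2\log n)$ time, and $O(n^2)$ time when $P$ is a simple polygon.
\end{theorem}

\section{Cones in Polygonal Domains}
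\label{sec:cones}

Set $\delta=\eps/(1+\eps)<1$, and fix a vertex $p$. Near $p$, the
domain is a sector between two edges of $P$. Sweep a ray through this
sector from one edge to the other, and let $\varphi(v)\in[0,2\pi)$ be
the angle at which it meets the neighbor $v$. We partition the
neighbors of $p$ into \emph{cones}: as long as some neighbor is unused,
take the unused neighbor $u$ of smallest angle, and form a cone from
all neighbors $v$ with $\varphi(u)\le\varphi(v)\le\varphi(u)+\delta$.
The starting angles are more than $\delta$ apart, so the number $t$ of
cones satisfies
\begin{equation}
\label{eq:t}
  t\le 1+2\pi/\delta=1+2\pi(1+1/\eps).
\end{equation}
In each cone, we choose a vertex closest to $p$ as its \emph{leader}.

The next lemma is the usual estimate for Yao graphs among obstacles;
see~\cite{Clarkson87,BoseRe14} and~\cite[Lemma~3.1]{Banyassady20}. To
check that the shortcut in its proof stays in $P$, we borrow the
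extremal choice from the textbook proof that polygons have
diagonals~\cite[Chapter~3]{deBerg08}.

\begin{lemma}
\label{lem:cone}
If $v$ is a neighbor of $p$ and $s$ is the leader of its cone, then
$d(s,v)\le |pv|-|ps|/(1+\eps)$.
\end{lemma}

\begin{proof}
We may assume $s\ne v$. Let $x\in\overline{pv}$ satisfy $|px|=|ps|$,
and let $\Delta$ be the closed triangle $psx$. It suffices to show that
$\Delta\subseteq P$. Indeed, a chord is no longer than its arc, so (F2)
then gives
\[
  d(s,v)\le |sx|+|xv|\le \delta|ps|+|pv|-|ps|=|pv|-|ps|/(1+\eps).
\]

Among the vertices of $P$ in $\Delta\setminus\{p\}$, let $w$ be one
farthest from the line $L$ through $s$ and $x$. The parallel to $L$
through $w$ cuts off a triangle $\Delta'\subseteq\Delta$ with apex $p$.
Since $|\varphi(s)-\varphi(v)|<\pi$, the interior points of $\Delta'$
close to $p$ are interior to $P$. Suppose that an edge of $P$ meets the
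interior of $\Delta'$, and follow it in a direction that does not
approach $L$. It cannot run into $p$, by the preceding remark, and it
cannot end in the interior of $\Delta'$, by the choice of $w$. So it
hits the relative interior of $\overline{ps}$ or $\overline{pv}$,
contrary to (F1). Hence $\Delta'\subseteq P$.

Thus $w$ is a neighbor of $p$. Its angle lies between $\varphi(s)$ and
$\varphi(v)$, so it belongs to the cone of $s$, and $|pw|\ge|ps|$. The
only such points of $\Delta$ are $s$ and $x$. Therefore $w\in L$ and
$\Delta=\Delta'\subseteq P$.
\end{proof}

\section{The Routing Scheme}
\label{sec:scheme}

Number the vertices $q_0,\dots,q_{n-1}$ by walking once around each
boundary chain in turn. The label of $q_i$ is $i$, written with
$\lceil\log_2 n\rceil$ bits.

For a vertex $p$, let $T$ be a shortest path tree of $\VG(P)$ with root
$p$. A segment is the only shortest path between its endpoints, so the
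children of $p$ in $T$ are exactly its neighbors. For each child $v$
and each vertex $q$ in the subtree rooted at $v$, define the \emph{next
hop} $N_p(q)$ as the leader of the cone of $v$. Also set $N_p(p)=p$.
Cut the list
\[
  N_p(q_0),\ N_p(q_1),\ \dots,\ N_p(q_{n-1})
\]
into \emph{runs}, that is, maximal blocks of equal consecutive entries.
For each run, the table $\rho(p)$ stores its first position and the
label of its common entry. Given the label $i$, the routing function
finds the last run that starts at or before position $i$ and returns
its entry, which is $N_p(q_i)$.

Of the geometry of $T$, we need only the following standard property;
compare~\cite[Observation~4.1]{Banyassady20}.

\begin{observation}
\label{obs:plane}
The edges of $T$ and the edges of $P$ together form a plane graph.
\end{observation}

\begin{proof}
By (F1) and general position, we only have to exclude that two edges
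$uu'$ and $ww'$ of $T$, directed away from $p$, cross properly at a
point $x$ that is not a vertex. Say $d(p,u)+|ux|\le d(p,w)+|wx|$.
Follow $T$ from $p$ to $u$, then go straight to $x$ and straight to
$w'$. This path in $P$ has length at most $d(p,w')$ and turns at $x$,
contrary to (F2).
\end{proof}

\section{Analysis}

It remains to bound the number of runs, the length of the routing
paths, and the time needed to build the tables.

\subsection{The Routing Table}

Fix a vertex $p$ with its $t$ cones and its tree $T$. We regard
$N_p(q)$ as the \emph{color} of a vertex $q\ne p$. An edge of $P$ is
\emph{mixed} if it is not incident to $p$ and its endpoints differ in
color. No mixed edge belongs to $T$, because the color is constant on
the subtree of each child of $p$.

\begin{lemma}
\label{lem:runs}
There are at most $t+2h-2$ mixed edges, and $\rho(p)$ stores at most
$t+3h$ runs.
\end{lemma}

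\begin{proof}
Let $m$ be the number of mixed edges. For the first claim, we may
assume $m\ge1$. Let $H$ consist of $T$ and the mixed edges. By
Observation~\ref{obs:plane}, $H$ is a connected plane graph. It has $n$
vertices and $n-1+m$ edges, so by Euler's formula it has $m+1$ faces.
Each hole is connected and disjoint from $H$, and so lies in one face.
Hence at least $m+1-h$ faces contain no hole. Call these faces
\emph{free}.

Walk once around each free face, skipping every visit to $p$, and count
how often the color changes. Since $H$ has more than one face, the
boundary of each face contains a cycle, and thus a mixed edge. So the
color changes on each walk, and as the walk is closed, it changes at
least twice.

On the other hand, a change can occur in only two ways. The walk may
traverse a mixed edge. Such an edge has a hole on one side, so the
walks around the free faces traverse it at most once in total. Or the
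walk may pass through a corner at $p$, between two cyclically
consecutive neighbors of $p$ from different cones. There are at most
$t$ such corners, and each is passed at most once in total. Therefore
\[
  2(m+1-h)\le m+t,
\]
that is, $m\le t+2h-2$.

Finally, suppose that $N_p(q_i)\ne N_p(q_{i+1})$. Then $q_i$ and
$q_{i+1}$ lie on different boundary chains, or one of them is $p$, or
they are joined by a mixed edge. So the number of runs is at most
$1+(h-1)+2+m\le t+3h$.
\end{proof}

\subsection{The Stretch Factor}

As in~\cite{Banyassady20}, we charge each hop to the decrease in the
distance to the target.

\begin{lemma}
\label{lem:stretch}
Every packet reaches its target, and the stretch factor is at most
$1+\eps$.
\end{lemma}

\begin{proof}
Consider a hop from $p$ to $s=N_p(q)$, where $q\ne p$ is the target.
Let $v$ be the child of $p$ on the path to $q$ in the tree of $p$. Then
$s$ is the leader of the cone of $v$, and Lemma~\ref{lem:cone} gives
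\[
  d(s,q)\le d(s,v)+d(v,q)
  \le |pv|+d(v,q)-\frac{|ps|}{1+\eps}
  = d(p,q)-\frac{|ps|}{1+\eps}.
\]
So the distance to $q$ drops with every hop. No vertex is visited
twice, and the packet arrives. Each hop is at most $1+\eps$ times as
long as its drop, and the drops add up to the initial distance.
\end{proof}

\subsection{The Preprocessing Time}

A tree of Euclidean shortest paths from one vertex to all others can be
computed in $O(n\log n)$ time in a polygonal domain with $n$
vertices~\cite{HershbergerSu99}, and in $O(n)$ time in a triangulated
simple polygon~\cite{Guibas87}. A simple polygon can be triangulated in
$O(n\log n)$ time~\cite[Chapter~3]{deBerg08}, and we do this only once.

\begin{lemma}
\label{lem:time}
Each table $\rho(p)$ can be built in $O(n\log n)$ time, and in $O(n)$
time if $P$ is a triangulated simple polygon.
\end{lemma}

\begin{proof}
Compute $T$ and sort the children of $p$ by angle. In a simple polygon,
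no sorting is needed, because the angular order is the order along the
boundary, starting from $p$. Indeed, a diagonal $\overline{pv}$ cuts
$P$ into two polygons, one with the vertices before $v$ and one with
those after $v$, and any other edge of $\VG(P)$ at $p$ stays in the
polygon in which it starts.

Now one scan of the children gives the cones and their leaders, one
traversal of $T$ gives all values $N_p(q)$, and one scan of these
values gives the runs. Each of the three steps takes $O(n)$ time,
whatever the value of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme of Section~\ref{sec:scheme} has labels of
$\lceil\log_2 n\rceil$ bits. By Lemma~\ref{lem:runs} and~\eqref{eq:t},
each table has at most
$2(t+3h)\lceil\log_2 n\rceil=O((1/\eps+h)\log n)$ bits.
Lemma~\ref{lem:stretch} gives the stretch factor, and
Lemma~\ref{lem:time}, applied to all $n$ vertices, gives the running
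times.
\end{proof}

\section{Conclusion}

The table size in the theorem of Banyassady \etal follows from counting
the faces of one plane graph. The count uses only that the shortest
path tree is drawn in $P$ without crossings and that each cone is a
block of consecutive children of the root.

The one involved ingredient that remains is the computation of the
shortest path trees, which affects only the running time. Some
computation of this kind is inherent in the theorem: for a given domain
and small enough $\eps$, all routing paths are shortest paths, so the
tables encode shortest paths between all pairs of vertices. It would be
interesting to find these paths in $O(n^2\log n)$ time by a method more
elementary than $n$ calls to the algorithm of Hershberger and Suri.

\end{document}
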